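\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\vfi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\TT}{\mathbb T}

\title[A criterion for exponential large deviations]{A necessary and sufficient condition for exponential large deviations of non-uniformly expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize exponential large deviations for non-uniformly expanding maps in any dimension, allowing critical and singular points and observables with logarithmic singularities. They hold if and only if the uniformly expanding repellers which almost satisfy the entropy formula converge to the absolutely continuous invariant measure. This condition replaces both the weak expansion and the tail hypothesis of Ara\'ujo and Pacifico, and under it we compute exact rates. We also sharpen their general upper bound, replacing metric entropy by folding entropy and dropping all assumptions of expansion. An example shows that non-uniform expansion alone does not give exponential decay, even away from all measures satisfying Pesin's formula.
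\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mu$ be an ergodic absolutely continuous invariant probability of a smooth map $f$, and write $S_n\vfi=\sum_{j<n}\vfi\circ f^j$ and $\mu(\vfi)=\int\vfi\,d\mu$. The problem of large deviations is to estimate the measure of
\[
B_n=\big\{x:\ |\tfrac1nS_n\vfi(x)-\mu(\vfi)|>\omega\big\}.
\]
For uniformly hyperbolic systems, Young \cite{Yo} and Kifer \cite{Ki} showed that such sets are exponentially small, with a rate given by entropy and volume growth.

Ara\'ujo and Pacifico \cite{AP} extended the upper bound to non-uniformly expanding maps with a non-flat singular set. Their Theorem A bounds the rate by a supremum of $h_\nu(f)-\int\log|\det Df|\,d\nu$ over invariant measures $\nu$. Their Theorem B and Corollary C derive exponential decay from two further hypotheses. The first, added in the corrected version of \cite{AP}, is that all equilibrium states are weakly expanding. It fails as soon as there are both a repelling and a volume contracting periodic orbit. The second is that the points which approach the singular set too often form an exponentially small set.

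Later work in higher dimension has mostly started from a tail estimate, either for a Young tower \cite{MN,RY} or for hyperbolic times \cite{Go,Va}; in \cite{AFLV} towers are in turn built from large deviation estimates. In dimension one, Chung, Rivera-Letelier and Takahasi \cite{CRT} proved a full large deviation principle for topologically exact maps with non-flat critical points.

Here we find the exact condition for exponential decay in arbitrary dimension. It involves no tail estimate and only the measures carried by uniformly expanding sets. Saddles and neutral orbits need not be examined at all.

\subsection{Statement of the results}

Let $M$ be a compact Riemannian manifold without boundary, of dimension $m$ and normalized volume $\Leb$. Let $\cS\subset M$ be closed and $f:M\setminus\cS\to M$ a $C^1$ local diffeomorphism. Put
\[
\psi=\log\|Df^{-1}\|,\qquad J=\log|\det Df|,\qquad \delta^n_x=\frac1n\sum_{j<n}\delta_{f^jx},
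\]
where $Df^{-1}$ means $Df(x)^{-1}$. Invariant measures are probabilities giving no mass to $\cS$.

We measure the degeneracy of $f$ by a \emph{gauge}. This is a continuous function $\Delta:M\setminus\cS\to[1,\infty)$, together with an exponent $\alpha\in(0,1]$, such that whenever $x\notin\cS$ and $d(x,y)\le e^{-\Delta(x)}$ we have $y\notin\cS$ and
\begin{itemize}
\item[(G1)] $\|Df(x)^{\pm1}\|\le e^{\Delta(x)}$ and $|\Delta(x)-\Delta(y)|\le e^{\Delta(x)}d(x,y)^\alpha$;
\item[(G2)] $|\psi(x)-\psi(y)|\le e^{\Delta(x)}d(x,y)^\alpha$ and $|J(x)-J(y)|\le e^{\Delta(x)}d(x,y)^\alpha$.
\end{itemize}
Then $|\psi|\le\Delta$, $|J|\le m\Delta$ and $\Delta\ge-\log d(\cdot,\cS)$. We set $\Delta=\infty$ on $\cS$ and $\Delta_\ell=\max\{\Delta-\ell,0\}$. There are two basic cases.
\begin{itemize}
\item If $\cS$ is non-flat in the sense of \cite{AP}, then $\Delta=a+b\log^+(1/d(\cdot,\cS))$ is a gauge for large $a,b$.
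\item If $f:M\to M$ is any $C^{1+\alpha}$ map and $\cS$ is its critical set, then $\Delta=a+(m/\alpha)\psi^+$ is a gauge for large $a$, because $|\det Df|$ and $e^{-\psi}$ are H\"older and $|\det Df|\ge e^{-m\psi}$. This gauge is comparable to $1+|J|$. No non-flatness is needed.
\end{itemize}
When $\cS=\emptyset$ we take $\Delta$ constant.

Ruelle's \emph{folding entropy} \cite{Ru} of an invariant measure $\nu$ is
\[
F_\nu=\sup_{\mathcal P}H_\nu(\mathcal P\mid f^{-1}\mathcal B)=-\int\log w_\nu\,d\nu .
\]
Here $\mathcal P$ runs over finite partitions, $\mathcal B$ is the Borel $\sigma$-algebra, and $w_\nu(x)$ is the conditional probability of $x$ given $f(x)$. Since $\bigvee_{j\ge1}f^{-j}\mathcal P\subset f^{-1}\mathcal B$, we have $F_\nu\le h_\nu(f)$.

\begin{maintheorem}\label{A}
Assume only \emph{(G1)}, and let $\kappa=m(3+1/\alpha)+1$. For every closed set $K$ of probability measures and all $\ell,\eps\ge0$,
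\begin{multline*}
\limsup_{n\to\infty}\frac1n\log\Leb\{x:\delta_x^n\in K,\ S_n\Delta_\ell(x)\le\eps n\}\\
\le\kappa\eps+\sup\{F_\nu-\nu(J):\nu\in K\text{ invariant},\ \nu(\Delta_\ell)\le\eps\}.
\end{multline*}
If $\cS=\emptyset$ and $K$ contains no invariant measure with $F_\nu\ge\nu(J)$, then $\Leb\{\delta^n_x\in K\}$ decays exponentially.
\end{maintheorem}

This contains items (2) and (3) of \cite[Theorem A]{AP}, without non-uniform expansion or slow recurrence. The gain from $F_\nu$ can be decisive. For a linear toral endomorphism with a contracting eigenvalue, $h_\nu(f)-\nu(J)$ is positive at $\nu=\Leb$, whereas $F_\nu-\nu(J)\le0$ for all $\nu$.

From now on, outside Section~\ref{sec:upper}, we assume (G1) and (G2). We call $\mu$ a \emph{non-uniformly expanding measure} if it is invariant, ergodic and absolutely continuous, with $\mu(\Delta)<\infty$ and $\mu(\psi)<0$. If $f$ is non-uniformly expanding with slow recurrence to a non-flat $\cS$, as in \cite{AP}, then such a measure exists by \cite{ABV} and the Ergodic Theorem. Given $\mu$, fix $c>0$ and $\ell\ge1$ such that
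\begin{equation}\label{eq:g}
g=\psi+\tfrac2\alpha\Delta_\ell+c\quad\text{satisfies}\quad\mu(g)<0 .
\end{equation}
Let $\cO$ be the space of continuous functions $\vfi$ on $M\setminus\cS$ with $\vfi/\Delta$ bounded. It contains $C(M)$, $\psi$, $J$ and $g$, and it equals $C(M)$ when $\cS=\emptyset$. We say that a measure $\lambda$ has \emph{exponential large deviations} if
\[
\limsup_{n\to\infty}\frac1n\log\lambda(B_n)<0\quad\text{for all }\vfi\in\cO\text{ and }\omega>0 .
\]
For non-flat $\cS$ this amounts to exponential decay for continuous observables together with exponentially slow recurrence. These are the conclusion and the tail hypothesis of \cite[Corollary C]{AP}, for the single measure $\mu$.

A \emph{repeller measure} is an ergodic measure $\nu$ supported on a compact forward invariant set $\Lambda\subset M\setminus\cS$ on which $\|Df^N(x)^{-1}\|<1$ for some $N$. Its \emph{pressure} is
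\[
p(\nu)=h_\nu(f)-\nu(J)\le0 .
\]
Let $\Omega$ be the open set of points near which $d\mu/d\Leb$ is essentially bounded away from zero. We shall see that $\mu(\Omega)=1$. Let $\cR$ be the set of repeller measures with $\nu(\Omega)>0$, and define the \emph{gap}
\[
\gamma=-\lim_{\eps\to0}\ \sup\{p(\nu):\nu\in\cR,\ |\nu(g)|\le\eps\}\in[0,\infty].
\]

Our main result is the following.

\begin{maintheorem}\label{B}
For a non-uniformly expanding measure $\mu$ the following are equivalent:
\begin{enumerate}
\item $\mu$ has exponential large deviations;
\item if $\nu_k\in\cR$ and $p(\nu_k)\to0$, then $\nu_k(\vfi)\to\mu(\vfi)$ for all $\vfi\in\cO$;
\item $\gamma>0$.
\end{enumerate}
\end{maintheorem}

Thus one inequality, involving the single function $g$, decides the question for all observables. For the volume we obtain the next statement.

\begin{maincorollary}\label{C}
Suppose in addition that $|\det Df|\in L^q(\Leb)$ for some $q>1$, and that for each non-empty open $U$ some finite union of images $f^n(U)$ has full volume. Then $\Leb$ has exponential large deviations if and only if $\gamma>0$. In this case $\cR$ may be replaced in \emph{(2)} and \emph{(3)} by the set of all repeller measures.
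\end{maincorollary}

These additional assumptions hold for every topologically exact $C^{1+\alpha}$ map. For smooth maps the condition $\mu(\psi)<0$, which depends on the metric, can also be removed.

\begin{maincorollary}\label{D}
Let $f:M\to M$ be any $C^{1+\alpha}$ map and $\mu$ any ergodic absolutely continuous invariant probability with only positive Lyapunov exponents. Then \emph{(1)} and \emph{(2)} of Theorem~\ref{B} are equivalent.
\end{maincorollary}

\subsection{Exact rates}

For $\vfi\in C(M)$ put $P(\vfi)=\sup\{p(\nu)+\nu(\vfi):\nu\in\cR\}$.

\begin{maintheorem}\label{E}
Let $\mu$ be a non-uniformly expanding measure and $\vfi\in C(M)$. If $\max\vfi-\min\vfi<\gamma$, then
\begin{equation}\label{eq:free}
\lim_{n\to\infty}\frac1n\log\int e^{S_n\vfi}\,d\mu=P(\vfi).
\end{equation}
Consequently, for any $\vfi\in C(M)$, if $t>0$, $t(\max\vfi-\min\vfi)<\gamma$ and the derivative $a=\frac{d}{dt}P(t\vfi)$ exists, then for every $a'<a$
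\begin{multline*}
P(t\vfi)-ta\le\sup\{p(\nu):\nu\in\cR,\ \nu(\vfi)>a'\}
\le\liminf_{n\to\infty}\frac1n\log\mu\{S_n\vfi>a'n\}\\
\le\limsup_{n\to\infty}\frac1n\log\mu\{S_n\vfi>a'n\}\le P(t\vfi)-ta' .
\end{multline*}
The same holds with $\Leb$ in place of $\mu$ in the setting of Corollary~\ref{C}, if $Df$ is bounded.
\end{maintheorem}

The two bounds match as $a'\uparrow a$. Neither H\"older continuity of $\vfi$ nor uniqueness of its equilibrium state is assumed.

\subsection{A hypothesis cannot be avoided}

One might hope that deviations from the equilibrium states are exponentially rare for every non-uniformly expanding local diffeomorphism, at least if equilibrium is defined by Pesin's formula, $h_\nu(f)=\int\sum_i\lambda_i^+\,d\nu$. This is false.

\begin{maintheorem}\label{F}
For each $\alpha\in(0,1)$ there are a topologically exact $C^{1+\alpha}$ local diffeomorphism $f$ of $\TT^4$, a continuous function $\vfi$ and $s<1$ such that:
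\begin{enumerate}
\item $\limsup\frac1nS_n\psi$ is at most a negative constant, Lebesgue almost everywhere;
\item $\nu(\vfi)\le s$ for every invariant $\nu$ satisfying $h_\nu(f)=\nu(J)$ or Pesin's formula;
\item for each $\omega>0$ there is $c_\omega>0$ with $\Leb\{S_n\vfi\ge(1-\omega)n\}\ge c_\omega n^{-1/\alpha}$ for all large $n$.
\end{enumerate}
\end{maintheorem}

In particular the weak expansion hypothesis cannot simply be deleted from \cite[Theorem B]{AP}.

\subsection{Comments and organization of the paper}

The closest relative of Theorem~\ref{B} is the theory of strong positive recurrence of Buzzi, Crovisier and Sarig \cite{BCS}. For diffeomorphisms they characterize that property by the convergence of measures of almost maximal entropy and by exponential tails. They deduce large deviations for H\"older observables, and they also treat potentials. Delplanque and Li \cite{DL} develop such a theory for measures of maximal entropy of maps with critical points. Our conditions (2) and (3) are analogues for the geometric potential. What is new here is that they are equivalent to large deviations themselves, in the presence of singularities, and that it suffices to test repellers. We use no symbolic coding.

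Hyperbolic times come from \cite{Al,ABV}. Closing orbits into horseshoes goes back to Katok \cite{Ka} and is used for large deviations in \cite{CRT}. Pressure restricted to expanding measures is studied in \cite{PV}. Theorem~\ref{A} is a large deviation form of Ruelle's positivity of entropy production \cite{Ru}, proved by the test function method of Donsker and Varadhan \cite{DV}.

We do not obtain a full large deviation principle, and \eqref{eq:free} can fail for large $\vfi$; see Subsection~\ref{sec:saddle}. When $\cS\neq\emptyset$ we do not characterize exponential decay for continuous observables alone. The partially hyperbolic setting of \cite{AP} is not treated.

Section~\ref{sec:ex} contains the examples and the proof of Theorem~\ref{F}. Section~\ref{sec:hyp} relates hyperbolic times to repellers. Theorem~\ref{A} is proved in Section~\ref{sec:upper} and the remaining results in Section~\ref{sec:neg}.

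\section{Examples of application}\label{sec:ex}

\subsection{Polynomial large deviations}\label{sec:poly}

We prove Theorem~\ref{F} by placing an attracting figure eight over a neutral fixed point. The figure eight is the classical obstruction to an upper bound in terms of positive exponents; see \cite{Yo}.

Let $E=v^2/2-u^2/2+u^4/4$ and let $\Phi$ be the time-one map of
\[
\dot u=v,\qquad\dot v=u-u^3-vE,\qquad\dot z=-2z .
\]
The origin $o$ is a saddle with exponents $1,-1,-2$. Since $\dot E=-v^2E$, the bounded open set $W=\{|E|<1/8,\ |z|<1\}$ is forward invariant. By LaSalle's principle, orbits in $W$ accumulate only on the figure eight $\{E=z=0\}$, whose only invariant measure is $\delta_o$. Hence the empirical measures of every point of $W$ converge to $\delta_o$.

Regard a closed ball $Q\supset W$ as a subset of a large flat torus $\TT^3$. By the disc theorem there is a smooth isotopy $(h_t)_{t\in[0,1]}$ of $\TT^3$ with $h_0=\mathrm{id}$ and $h_1=\Phi/2$ on $Q$. Let $T$ be a degree two circle map, smooth away from $0$, with $T(\theta)=\theta+\theta|\theta|^\alpha$ near $0$ and $T'>1$ elsewhere. It has an ergodic invariant probability $m_0$ equivalent to Lebesgue measure \cite{Th}. Take a small interval $V\ni0$ whose closure misses the orbit of period two. Take a smooth $\chi$, with values in $[0,1]$, equal to $1$ near $0$ and to $0$ outside $V$. Define
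\[
f(\theta,x)=\big(T\theta,\ 2h_{\chi(\theta)}(x)\big).
\]
Preimages of the period two orbit of $T$ are dense, and near this orbit the fibre map is $x\mapsto2x$. So some image of any open set contains a set $I\times\TT^3$ with $I$ an interval, and $f$ is topologically exact.

Let $A_0\ge1$ bound the norms of the inverses of the derivatives of the maps $2h_t$. Put $\psi_0=\log A_0$ on $V$ and $\psi_0=\log\max\{1/T',1/2\}$ elsewhere. Choose $V$ so small that $m_0(\psi_0)<0$ and $m_0(V)\le1/2$. In the metric $d\theta^2+\eps^2|dx|^2$ the off-diagonal block of $Df^{-1}$ has norm $O(\eps)$, so $\psi(\theta,x)\le\psi_0(\theta)+O(\eps)$. For small $\eps$, item (1) follows from the Ergodic Theorem for $T$.

Since $J(0,o)=-2$, there is a continuous $\vfi:\TT^4\to[0,1]$ with $\vfi(0,o)=1$, supported in $(V\times W)\cap\{J<-1\}$. With $A=\max J^+$ we have $J\le-\vfi+A(1-\vfi)$. Hence
\begin{equation}\label{eq:A}
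\nu(J)\ge0\ \Longrightarrow\ \nu(\vfi)\le A/(A+1).
\end{equation}
This covers the measures with $h_\nu(f)=\nu(J)$.

Now let $\nu$ satisfy Pesin's formula. By Ruelle's inequality so do almost all its ergodic components, and we may assume that $\nu$ is ergodic. Let $\nu_0$ be its projection to the circle. The exponents of $\nu$ are $\nu_0(\log T')$ and the fibre exponents. The Abramov--Rokhlin formula and the fibred Ruelle inequality \cite{BB} show that $h_\nu(f)$ is at most $h_{\nu_0}(T)$ plus the sum of the positive fibre exponents. So $h_{\nu_0}(T)\ge\nu_0(\log T')$.

If $\nu_0\ne\delta_0$, then $\nu_0$ has positive entropy equal to its exponent. Such a measure is absolutely continuous \cite{Le}, so $\nu_0=m_0$ and $\nu(\vfi)\le1/2$. If $\nu_0=\delta_0$ and $\nu(\vfi)>0$, then $\nu=\delta_{(0,o)}$, which violates Pesin's formula. This proves (2).

Finally, choose $\delta$ so that on $[0,\delta]$ we have $\chi=1$, $T(\theta)=\theta+\theta^{1+\alpha}$ and $|\vfi(\theta,\cdot)-\vfi(0,\cdot)|<\omega/2$. There $(T\theta)^{-\alpha}\ge\theta^{-\alpha}-\alpha$. Thus the points $0<\theta<(\alpha n+\delta^{-\alpha})^{-1/\alpha}$ stay in $[0,\delta]$ for $n$ steps. By Egorov's theorem, $\frac1nS_n\vfi(0,x)\to1$ uniformly on a subset of $W$ of positive volume. This gives (3). \qed

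\subsection{A map with a dissipative saddle and a positive gap}\label{sec:saddle}

Repeat the construction with $T(\theta)=2\theta$. For small $c$, the function $g=\psi+c$ is bounded above by a smooth function of $\theta$ with negative mean. Large deviations for the doubling map show that $\Leb\{S_ng\ge-\eps n\}$ decays exponentially for small $\eps$. By Lemma~\ref{le:lower} below, $\gamma>0$, so Corollary~\ref{C} and Theorem~\ref{E} apply.

The hypothesis of \cite{AP} fails for this map. Indeed $J(0,o)=\log2-2<-1$, so a convex combination of $\delta_{(0,o)}$ and a repelling periodic measure is an equilibrium state which is not weakly expanding.

Also, \eqref{eq:A} gives $P(t\vfi)\le tA/(A+1)$ for $t>0$. The points with $0<\theta<2^{-n}\delta$ give $\liminf\frac1n\log\int e^{tS_n\vfi}\,d\Leb\ge t-\log2$. So some restriction on the oscillation is necessary in Theorem~\ref{E}.

\subsection{Viana maps}

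The maps $(\theta,x)\mapsto(k\theta,\ a_0+\beta\sin2\pi\theta-x^2)$, with $k\ge16$, $\beta$ small and $0$ strictly preperiodic for $a_0-x^2$, were introduced in \cite{Vi}. A conjecture recorded in \cite[Section 2.4]{AP} says that the tail set decays exponentially for all nearby maps. This is not so.

The parameter $a_0$ is a limit of parameters for which $0$ is periodic. For these, $(0,0)$ is a periodic critical point. Since $f$ is Lipschitz, an orbit starting within $e^{-t}$ of it returns within $e^{-t/2}$ of it at least $c_1t$ times in $O(t)$ steps. Taking $t=C\sqrt n$, we find for all $\eps,\delta>0$ that the $\delta$-truncated distance to the critical set satisfies
\[
\Leb\{S_n|\log d_\delta(\cdot,\cS)|>\eps n\}\ge e^{-C'\sqrt n}\quad\text{for large }n.
\]
This says nothing about continuous observables for these maps.

\section{Hyperbolic times}\label{sec:hyp}

Fix $r_0\in(0,1)$ smaller than the convexity radius of $M$. Distinct inverse branches of $f^n$ defined on the same ball have disjoint images. We use the following form of path lifting.
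\begin{itemize}
\item[(L)] Let $G$ be an inverse branch of $f^{k-1}$ on $\bar B(y,r)$, with $r\le r_0$, and let $f(x)=G(y)$. Suppose that $\bar B(x,\rho)\cap\cS=\emptyset$ and $\sup_{\bar B(x,\rho)}\|Df^{-1}\|\cdot\sup\|DG\|\le\lambda<\rho/r$. Then there is an inverse branch $G'$ of $f^k$ on $\bar B(y,r)$ with $G'(y)=x$, $f\circ G'=G$ and $\|DG'\|\le\lambda$.
\end{itemize}
Indeed, the $G$-image of each radius lifts from $x$, since the lift is too short to leave $B(x,\rho)$.

Let $\mu$ and $g$ be as in \eqref{eq:g}. We say that $n$ is a \emph{hyperbolic time} for $x$, and write $x\in H_n$, if
\[
S_kg(f^{n-k}x)\le0\quad\text{for }1\le k\le n .
\]
It is understood that $x,\dots,f^{n-1}x\notin\cS$. If $x\in H_j$, then $x\in H_{j+k}$ if and only if $f^jx\in H_k$. The first hyperbolic time is $R(x)=\min\{n\ge1:S_ng(x)\le0\}$. Since $g\ge-\Delta+2\Delta_\ell\ge\Delta-2\ell$, we have
\begin{equation}\label{eq:bounds}
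S_n\Delta\le2\ell n\ \text{ on }H_n,\qquad-2\ell\le S_ng\le0\ \text{ on }\{R=n\}.
\end{equation}
Let $\cO_0\subset\cO$ be the linear span of $C(M)$, $\psi$, $J$ and the functions $\Delta_k$, $k\ge0$. Below, $C$ denotes constants which do not depend on $n$.

\begin{lemma}\label{le:preball}
There is $r\in(0,r_0]$ with the following property. For $x\in H_n$ there is an inverse branch $G_x$ of $f^n$ on $\bar B(f^nx,r)$, with $G_x(f^nx)=x$ and $\|DG_x\|\le2e^{-cn}$. On its image, called the \emph{preball} of $x$, we have $|S_nJ-S_nJ(x)|\le\log2$. For each $\vfi\in\cO_0$ we also have $|S_n\vfi-S_n\vfi(x)|=o(n)$ there, uniformly in $x$.
\end{lemma}

\begin{proof}
Write $b=2/\alpha$, $z_k=f^{n-k}x$ and
\[
\rho_k=2re^{-ck-b\Delta_\ell(z_k)}\le2re^{b\ell}e^{-ck}e^{-b\Delta(z_k)} .
\]
Choose $r$ so that $2re^{b\ell}\le1$ and the numbers $\eps_k=(2re^{b\ell}e^{-ck})^\alpha$ have sum less than $\log2$. By (G1) and (G2), the ball $\bar B(z_k,\rho_k)$ misses $\cS$. On it $\psi$, $J$ and $\Delta$ differ from their values at $z_k$ by at most $\eps_k$. Since $n$ is a hyperbolic time,
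\[
\lambda_k:=\exp\big(S_k\psi(z_k)+\eps_1+\dots+\eps_k\big)<2\exp\big(-ck-bS_k\Delta_\ell(z_k)\big)\le\rho_k/r .
\]
By induction, (L) gives branches of $f^k$ with derivative at most $\lambda_k$ and image in $B(z_k,\rho_k)$. Summing the $\eps_k$ gives the distortion bounds for $\psi$, $J$ and all $\Delta_j$. For $\vfi\in C(M)$, use $\rho_k\le2re^{-ck}$ and uniform continuity.
\end{proof}

\subsection{The density at hyperbolic times}

Let $(\hat M,\sigma,\hat\mu)$ be the natural extension, consisting of orbits $\hat x=(x_j)_{j\in\mathbb Z}$. Put
\[
\hat H=\{\hat x:S_kg(x_{-k})\le0\text{ for all }k\ge1\}.
\]
For almost every $\hat x$ the sums $S_kg(x_{-k})$, $k\ge0$, tend to $-\infty$. If their maximum is attained at $k$, then $\sigma^{-k}\hat x\in\hat H$. Hence $\hat\mu(\hat H)>0$. If $\hat x\in\hat H$, the times $n\ge1$ with $\sigma^n\hat x\in\hat H$ are exactly the hyperbolic times of $x_0$.

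Let $\eta$ be the projection of $\hat\mu|_{\hat H}$ to the coordinate $x_0$. Let $Y$ be its support and $Y'$ the closed $r/4$-neighborhood of $Y$.

\begin{lemma}\label{le:density}
We have $\eta\le C\Leb$ on $M$ and $\Leb\le C\mu$ on $Y'$. Moreover $Y'\subset\Omega$ and $\mu(\Omega)=1$.
\end{lemma}

\begin{proof}
Let $B$ be an open ball of radius $r/2$. Let $\mathcal G_n$ be the set of restrictions to $B$ of the branches $G_x$ with $x\in H_n\cap f^{-n}B$. For a Borel set $A\subset B$ put $m_n(A)=\sum_{G\in\mathcal G_n}\mu(GA)$. By invariance,
\[
\eta(A)\le\mu(H_n\cap f^{-n}A)\le m_n(A)\le\mu(A).
\]
The sets $GB$ are disjoint and their diameters tend to $0$. Replacing $d\mu/d\Leb$ on each of them by its average therefore changes it by $o(1)$ in $L^1$. This is clear for a continuous density and follows in general by approximation. Thus
\[
m_n(A)=\sum_{G\in\mathcal G_n}\mu(GB)\frac{\Leb(GA)}{\Leb(GB)}+o(1).
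\]
By Lemma~\ref{le:preball}, each ratio is within a factor $4$ of $\Leb(A)/\Leb(B)$. Since $\eta(B)\le m_n(B)\le1$, letting $n\to\infty$ gives
\[
\eta(A)\le4\frac{\Leb(A)}{\Leb(B)},\qquad\mu(A)\ge\frac{\eta(B)}4\Leb(A).
\]
Finitely many such balls cover $M$, and finitely many with centre in $Y$ cover $Y'$. This proves the two inequalities and $Y'\subset\Omega$. Invariance of $\mu$ gives $f(\Omega\setminus\cS)\subset\Omega$, so $\mu(\Omega)=1$ by ergodicity.
\end{proof}

\subsection{Sums over hyperbolic preballs}

Let $X_n$ be the set of $x\in H_n\cap Y$ such that $f^jx\in Y$ for every hyperbolic time $j\le n$ of $x$. Put $X_0=Y$. For a function $w\ge0$ define
\[
Z_n(w)=\sup_{y\in Y}\sum_{x\in X_n\cap f^{-n}y}w(x)e^{-S_nJ(x)} .
\]
These sums have three properties.
\begin{itemize}
\item[(Z1)] If $E'$ is measurable and contains the preballs of all points of $E\cap X_n$, then $Z_n(\one_E)\le C\Leb(E')$. In particular $Z_n(1)\le C$.
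\item[(Z2)] $Z_{j+k}(\one_{H_j}\cdot w\cdot w'\circ f^j)\le Z_j(w)\,Z_k(w')$.
\item[(Z3)] $\int_{\hat H\cap\sigma^{-n}\hat H}w(x_0)\,d\hat\mu\le CZ_n(w)$.
\end{itemize}
For (Z1), the preballs over a given $y$ are disjoint and have volume at least $\frac12e^{-S_nJ(x)}\Leb B(y,r)$. For (Z2), if $x\in X_{j+k}\cap H_j$, then $x\in X_j$ and $f^jx\in X_k$. For (Z3), almost every $\hat x$ in the domain of integration has $x_0\in X_n$; now use $\eta\le C\Leb$ and change variables. By (Z1) and \eqref{eq:bounds}, the sets $X_n\cap f^{-n}y$ are finite.

\begin{lemma}[Closing]\label{le:closing}
Let $\vfi\in\cO_0$ and $\eps>0$. For all large $n$, all $y\in Y$ and all non-empty $\cX\subset X_n\cap f^{-n}y$, there is $\nu\in\cR$ with
\[
p(\nu)\ge\frac1n\log\sum_{x\in\cX}e^{-S_nJ(x)}-\eps,\qquad
\min_{\cX}\frac{S_n\vfi}n-\eps\le\nu(\vfi)\le\max_{\cX}\frac{S_n\vfi}n+\eps .
\]
\end{lemma}

\begin{proof}
Almost every $\hat x\in\hat H$ has a backward orbit which visits every open set of positive $\mu$-measure infinitely often. Choose such points $\hat x^1,\dots,\hat x^q$ whose projections $y^i$ lie in $Y$, with the balls $B(y^i,r/16)$ covering $Y$. Put $D_j=\bar B(y^j,r/4)\subset\Omega$.

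For each pair $i,j$, apply Lemma~\ref{le:preball} at a distant visit of the backward orbit of $\hat x^i$ to $B(y^j,r/16)$. This gives an inverse branch $\Gamma_{ij}:\bar B(y^i,r)\to D_j$ of some $f^{n_{ij}}$, with $\|D\Gamma_{ij}\|\le1/16$. These finitely many branches are fixed once and for all.

Given $y$ and $\cX$, choose $j$ with $y\in B(y^j,r/16)$. Choose $i$ so that $\cX'=\cX\cap B(y^i,r/16)$ carries at least $1/q$ of the sum. Put $N=n+n_{ij}$. For large $n$ the maps
\[
\Gamma_{ij}\circ G_x:D_j\to D_j,\qquad x\in\cX',
\]
are well defined contractions with disjoint images, and they are inverse branches of $f^N$. On their limit set $\Lambda_0$, the map $f^N$ is conjugate to the full shift on $\cX'$. The set $\bigcup_{k<N}f^k\Lambda_0$ is compact, forward invariant, disjoint from $\cS$ and uniformly expanding.

Let $\nu_0$ be the Bernoulli measure on $\Lambda_0$ with weights $\pi_x$ proportional to $e^{-S_nJ(x)}$, and let $\nu=\frac1N\sum_{k<N}f^k_*\nu_0$. Then $\nu\in\cR$ and $Nh_\nu(f)=-\sum\pi_x\log\pi_x$. The orbit segments given by the $\Gamma_{ij}$ lie in a fixed compact subset of $M\setminus\cS$. So by Lemma~\ref{le:preball},
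\[
N\nu(u)=\sum_{x\in\cX'}\pi_xS_nu(x)+o(n)\quad\text{for }u=\vfi,J .
\]
In particular $Np(\nu)=\log\sum_{\cX'}e^{-S_nJ}+o(n)$. All these quantities are $O(n)$ by \eqref{eq:bounds} and (Z1), and $N-n$ is bounded. Dividing by $N$ finishes the proof.
\end{proof}

\subsection{The volume of dynamical balls}

The next estimate is classical (compare \cite{Yo}) and does not use $\mu(\psi)<0$.

\begin{lemma}\label{le:lower}
Let $\nu$ be a repeller measure, $\vfi\in\cO$ and $\eps>0$. Then
\[
\liminf_{n\to\infty}\frac1n\log\Leb\{|\tfrac1nS_n\vfi-\nu(\vfi)|<\eps\}\ge p(\nu).
\]
If $\nu\in\cR$, the same holds with $\mu$ in place of $\Leb$.
\end{lemma}

\begin{proof}
Let $U$ be open and $U_0\subset U\cap\operatorname{supp}\nu$ compact, with $\nu(U_0)>0$. We bound the volume of the part of the set which lies in $U$. This gives both statements, since for $\nu\in\cR$ we may choose $U$ with $\Leb\le C\mu$ on $U$.

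Take $\delta<d(U_0,M\setminus U)$ so small that $\vfi$ and $J$ vary by less than $\eps/2$ on $\delta$-balls centred in $\operatorname{supp}\nu$. By uniform expansion and (L), the $f^n$-image of the dynamical ball $B(x,n,\delta)$, $x\in\operatorname{supp}\nu$, contains a ball of radius independent of $x$ and $n$. Hence $\Leb B(x,n,\delta)\ge C^{-1}e^{-S_nJ(x)-\eps n}$.

For large $n$, the points of $U_0$ where the averages of $\vfi$ and $J$ are within $\eps/2$ of their integrals have measure at least $\nu(U_0)/2$. By the Brin--Katok formula \cite{BK}, if $\delta$ is small they include an $(n,2\delta)$-separated set of at least $e^{n(h_\nu(f)-\eps)}$ points. The corresponding dynamical balls are disjoint and contained in our set. Its volume is thus at least $C^{-1}e^{n(p(\nu)-3\eps)}$. The set shrinks with $\eps$, so we may let $\eps\to0$ in this bound.
\end{proof}

\section{Upper bound for large deviations}\label{sec:upper}

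Here we prove Theorem~\ref{A}, using only (G1). Write $\mathcal Tw(y)=\sum_{f(x)=y}w(x)$. If $\mathcal Te^u\le1$, a change of variables gives
\begin{equation}\label{eq:cheb}
\int e^{S_n(J+u)}\,d\Leb=\int\sum_{f^nx=y}e^{S_nu(x)}\,d\Leb(y)\le1 ,
\end{equation}
where the first integral is over the points at which $f^n$ is defined. We look for good test functions $u$.

\begin{lemma}\label{le:v0}
The function $v_0=C^{-1}e^{-(\kappa-m)\Delta}$ satisfies $\mathcal Tv_0\le1$ for large $C$.
\end{lemma}

\begin{proof}
Let $f(x)=y$ and $k\le\Delta(x)<k+1$. On $\bar B(x,e^{-(k+1)/\alpha})$ we have $\|Df^{\pm1}\|\le e^{k+2}$. By (L) there is an inverse branch through $x$ on the ball of radius $r_0e^{-(k+1)/\alpha-k-3}$ about $y$. Its image has volume at least $C^{-1}e^{-m(2+1/\alpha)k}$. These images are disjoint, so there are at most $Ce^{(\kappa-m-1)k}$ such preimages $x$. Now sum over $k$.
\end{proof}

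\begin{lemma}\label{le:test}
Let $\nu$ be invariant with $\nu(\Delta)<\infty$, and let $\theta>0$. There is a continuous $u\le0$ on $M\setminus\cS$ such that $\mathcal Te^u\le1$, the function $u+(\kappa-m)\Delta$ is bounded below, and $\nu(u)\ge-F_\nu-\theta$.
\end{lemma}

\begin{proof}
The formula $\tilde\nu(w)=\nu(\mathcal Tw)$ defines a Radon measure on $M\setminus\cS$, by Lemma~\ref{le:v0}. We have $\nu=w_\nu\tilde\nu\le\tilde\nu$ and $\mathcal Tw_\nu=1$ $\nu$-almost everywhere. Choose continuous compactly supported $w_j\ge0$ converging to $w_\nu$ in $L^1(\tilde\nu)$. Then $\mathcal Tw_j$ is continuous and tends to $1$ in $L^1(\nu)$. So the continuous functions
\[
v_j=\frac{w_j}{\max\{1,(\mathcal Tw_j)\circ f\}}
\]
satisfy $\mathcal Tv_j\le1$ and converge to $w_\nu$ in $\nu$-measure. For $s\in(0,1)$ put $u_j=\log((1-s)v_j+sv_0)$. Then $\mathcal Te^{u_j}\le1$ and $\log(sv_0)\le u_j\le0$. By dominated convergence,
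\[
\lim_j\nu(u_j)=\int\log\big((1-s)w_\nu+sv_0\big)\,d\nu\ge\log(1-s)-F_\nu .
\]
Take $s$ small and $j$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The set $\cK=\{\lambda\in K:\lambda(\Delta_\ell)\le\eps\}$ is compact, and its elements give no mass to $\cS$. Thus $\lambda\mapsto f_*\lambda$ is continuous on $\cK$. It follows that the invariant measures in $\cK$ form a compact set $\cK_0$. It also follows that any neighborhood of $\cK_0$ contains all $\delta^n_x\in\cK$ once $n$ is large.

For $\nu\in\cK_0$ and $\theta>0$ take $u$ from Lemma~\ref{le:test}. The function $\Psi=J+u+\kappa\Delta_\ell$ is continuous and bounded below on $M\setminus\cS$. Setting $\Psi=\inf\Psi$ on $\cS$ makes it lower semicontinuous on $M$. So $\nu$ has a neighborhood $\mathcal U$ in $\cK$ on which $\lambda(\Psi)>\nu(\Psi)-\theta$. For $\lambda\in\mathcal U$ this gives
\[
\lambda(J+u)\ge\nu(J+u)-\theta-\kappa\eps\ge\nu(J)-F_\nu-2\theta-\kappa\eps .
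\]
By \eqref{eq:cheb} and Chebyshev's inequality,
\[
\Leb\{\delta^n_x\in\mathcal U\}\le\exp\big(n(F_\nu-\nu(J)+\kappa\eps+2\theta)\big).
\]
Cover $\cK_0$ by finitely many such neighborhoods and let $\theta\to0$. For the last assertion take $\ell=\Delta$ and $\eps=0$, and choose $\theta=(\nu(J)-F_\nu)/3$ separately for each $\nu$.
\end{proof}

\section{Strictly negative bounds and exact rates}\label{sec:neg}

\subsection{Necessity of the gap}

Suppose that $\nu_k\in\cR$, $p(\nu_k)\to0$ and $|\nu_k(\vfi)-\mu(\vfi)|>2\omega$ for all $k$. By Lemma~\ref{le:lower}, $\liminf\frac1n\log\mu(B_n)\ge p(\nu_k)$ for all $k$, so $\mu(B_n)$ does not decay exponentially. Thus (1) implies (2) in Theorem~\ref{B}.

If $\gamma=0$, there are $\nu_k\in\cR$ with $p(\nu_k)\to0$ and $\nu_k(g)\to0\ne\mu(g)$. Thus (2) implies (3).

\subsection{Sufficiency of the gap}

Assume $\gamma>0$ and fix $\beta\in(0,\gamma)$. Apply Lemma~\ref{le:closing} with $\vfi=g$ to the points of $X_n\cap f^{-n}y$ with $R=n$. By \eqref{eq:bounds}, the resulting measure has $\nu(g)$ as small as we wish when $n$ is large. The definition of $\gamma$ then gives
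\begin{equation}\label{eq:tail}
Z_n(\one_{\{R=n\}})\le Ce^{-\beta n}.
\end{equation}
We first deduce large deviations between two hyperbolic times.

\begin{lemma}\label{le:block}
For $\vfi\in\cO_0$ and $\omega>0$, the sequence $Z_n(\one_{\{S_n\vfi\ge(\mu(\vfi)+\omega)n\}})$ decays exponentially.
\end{lemma}

\begin{proof}
It suffices to show that if $\mu(\vfi)<0$, then $\sup_nZ_n(e^{tS_n\vfi})<\infty$ for some $t>0$. The lemma follows by applying this to $\vfi-\mu(\vfi)-\omega/2$.

Write $\mu(\vfi)=-2a$ and $\eps_n=Z_n(\one_{\{S_n\vfi>-an\}})$. For large $n$, the preballs of the points counted in $\eps_n$ lie in $Y'\cap\{S_n\vfi>-3an/2\}$. By (Z1), Lemma~\ref{le:density} and the Ergodic Theorem, $\eps_n\to0$.

Given an integer $L\ge1$, let $\tau(x)$ be the first hyperbolic time of $x$ which is at least $L$. Split at the last hyperbolic time $j<L$, taking $j=0$ if there is none. By (Z1), (Z2) and \eqref{eq:tail},
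\[
Z_{L+i}(\one_{\{\tau=L+i\}})\le\sum_{j<L}Ce^{-\beta(L+i-j)}\le Ce^{-\beta i},
\]
with $C$ independent of $L$. By \eqref{eq:bounds} there is $A>0$ with $S_n\vfi\le An$ on $H_n$. For $t=s/L$ we get
\[
W:=\sum_{n\ge L}Z_n\big(\one_{\{\tau=n\}}e^{tS_n\vfi}\big)
\le\sum_{i\ge0}Ce^{-\beta i}e^{-sa}+\sum_{i\ge0}\min\{\eps_{L+i},Ce^{-\beta i}\}\,e^{sA(1+i/L)} .
\]
Choose $s$ so that the first sum is at most $1/4$. For this $s$, the second sum tends to $0$ as $L\to\infty$, by dominated convergence. Fix $L$ with $W\le1/2$.

The first $n$ steps of the orbit of $x\in X_n$ split into successive blocks, each ending at the time $\tau$ of its initial point, and a remainder shorter than $L$. So by (Z2),
\[
Z_n(e^{tS_n\vfi})\le\sum_{k\ge0}W^k\max_{j<L}Z_j(e^{tS_j\vfi})\le2Ce^{sA}.\qedhere
\]
\end{proof}

For almost every $\hat x$ and each integer $k$, let $k^-\le k<k^+$ be the consecutive times at which the orbit of $\hat x$ visits $\hat H$. By invariance, (Z3) and \eqref{eq:tail},
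\begin{equation}\label{eq:exc}
\hat\mu\{k^+-k^-\ge i\}=\sum_{j\ge i}j\,\hat\mu(\hat H\cap\{R(x_0)=j\})\le Cie^{-\beta i}.
\end{equation}

\begin{proof}[End of the proof of Theorem~\ref{B}]
Let $\vfi\in\cO_0$ and $\omega,\eps>0$. By \eqref{eq:exc}, outside an exponentially small set both $0^+-0^-$ and $n^+-n^-$ are at most $\eps n$. Then $N=n^+-0^-$ lies between $n$ and $(1+2\eps)n$. By \eqref{eq:bounds}, the sum of $|\vfi|$ over the intervals $[0^-,0^+)$ and $[n^-,n^+)$ is at most $C\eps n$. So for small $\eps$,
\[
S_n\vfi(x_0)\ge(\mu(\vfi)+2\omega)n\quad\Longrightarrow\quad S_N\vfi(x_{0^-})\ge(\mu(\vfi)+\omega)N .
\]
There are $O(n^2)$ possible pairs $(0^-,n^+)$. For each of them, the last event has exponentially small probability, by (Z3) and Lemma~\ref{le:block}. Hence $\mu\{S_n\vfi\ge(\mu(\vfi)+2\omega)n\}$ decays exponentially.

Now let $\vfi\in\cO$, with $|\vfi|\le A\Delta$. Take a continuous $\chi:M\to[0,1]$ equal to $1$ on $\{\Delta\le2k\}$ and to $0$ on $\{\Delta\ge2k+1\}$. Then $|\vfi-\chi\vfi|\le2A\Delta_k$. So $\vfi'=\chi\vfi+2A\Delta_k$ belongs to $\cO_0$ and satisfies $\vfi'\ge\vfi$ and $\mu(\vfi')\le\mu(\vfi)+4A\mu(\Delta_k)$. Since $\mu(\Delta_k)\to0$, the upper deviations of $\vfi$ are exponentially rare. The same holds for $-\vfi$, and (1) follows.
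\end{proof}

\subsection{Lebesgue measure and positive exponents}

\begin{proof}[Proof of Corollary~\ref{C}]
Choose an open set $U\ne\emptyset$ on which $\Leb\le C\mu$, and $N$ such that $\bigcup_{n\le N}f^n(U)$ has full volume. Up to a null set, any Borel set $E$ is contained in $\bigcup_{n\le N}f^n(U\cap f^{-n}E)$. H\"older's inequality gives $\Leb(fA)\le C\Leb(A)^{1-1/q}$. By invariance of $\mu$,
\begin{equation}\label{eq:compare}
\Leb(E)\le C\mu(E)^\theta,\qquad\theta=(1-1/q)^N .
\end{equation}
If $Df$ is bounded we may take $\theta=1$. So $\gamma>0$ gives exponential large deviations for $\Leb$. Conversely, these imply (2) for all repeller measures, by the first part of Lemma~\ref{le:lower}. This gives (3) for all repeller measures, and hence $\gamma>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
The exponents are positive, so $J$ and $\Delta$ are $\mu$-integrable. The proof that (1) implies (2) is unchanged.

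Assume (2). For some $N$ we have $\int\log\|Df^N(x)^{-1}\|\,d\mu<0$. So one of the finitely many ergodic components $\mu_j=f^j_*\mu_0$ of $\mu$ under $f^N$, say $\mu_0$, is non-uniformly expanding for $f^N$. Since $J$ is bounded above, the gauge $\Delta'$ of $f^N$ is comparable to $S_N\Delta$. The open sets $\Omega_j$ associated with the distinct $\mu_j$ are disjoint, because these measures are mutually singular. As in Lemma~\ref{le:density}, they are forward invariant under $f^N$ away from its critical set, and $\mu_j(\Omega_j)=1$.

We check (2) for $(f^N,\mu_0)$. Let $\nu_k'$ be repeller measures of $f^N$ with $\nu'_k(\Omega_0)>0$ and pressure tending to $0$. By ergodicity $\nu_k'(\Omega_0)=1$. The measures $\nu_k=\frac1N\sum_{j<N}f^j_*\nu_k'$ lie in $\cR$ and $p(\nu_k)\to0$. By (2) they converge to $\mu$, with $\Delta$ uniformly integrable. As $\nu'_k\le N\nu_k$, the function $\Delta'$ is uniformly integrable for the $\nu'_k$, and each weak$^*$ limit of the $\nu_k'$ is a convex combination of the $\mu_j$. Such a limit gives no mass to the open sets $\Omega_j$ other than $\Omega_0$, so it is $\mu_0$. Together with uniform integrability, this proves (2) for $(f^N,\mu_0)$.

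By Theorem~\ref{B}, $\mu_0$ has exponential large deviations under $f^N$. This applies to $S_N\vfi$ for $\vfi\in\cO$, whose mean is $N\mu(\vfi)$. Applied to $\max\{\Delta'-k,0\}$ with $k$ large, it also shows that $\mu_0\{\Delta'>\eps n\}$ decays exponentially. For $j<N$, the sum $S_n\vfi\circ f^j$ differs from a Birkhoff sum of $S_N\vfi$ under $f^N$ by at most a constant times three values of $\Delta'$ along the $f^N$-orbit. Since $\mu$ is the average of the $f^j_*\mu_0$, we obtain (1).
\end{proof}

\subsection{Exact rates}

\begin{proof}[Proof of Theorem~\ref{E}]
Lemma~\ref{le:lower} gives $\liminf\frac1n\log\int e^{S_n\vfi}\,d\mu\ge P(\vfi)$.

For the upper bound fix $\eps>0$ and $\beta$ with $\max\vfi-\min\vfi<\beta<\gamma$. Divide the range of $\frac1jS_j\vfi$ into finitely many short intervals, and apply Lemma~\ref{le:closing} to each of them. This gives
\[
Z_j(e^{S_j\vfi})\le Ce^{j(P(\vfi)+\eps)}\quad\text{for all }j\ge0 .
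\]
By \eqref{eq:exc}, the orbits with $0^+>n$ contribute at most $Cne^{n(\max\vfi-\beta)}$ to the integral. For the others, fix $i=0^+$ and $k=n^-$, so that $1\le i\le k\le n$. Then
\[
S_n\vfi(x_0)\le(i+n-k)\max\vfi+S_{k-i}\vfi(x_i).
\]
Apply (Z3) and (Z2) to the three blocks $[0^-,i)$, $[i,k)$ and $[k,n^+)$. Use \eqref{eq:tail} on the outer blocks and sum over $0^-$ and $n^+$. The contribution is at most
\[
Ce^{(i+n-k)(\max\vfi-\beta)}e^{(k-i)(P(\vfi)+\eps)} .
\]
Summing over $i,k$ and letting $\eps\to0$, we find
\[
\limsup_{n\to\infty}\frac1n\log\int e^{S_n\vfi}\,d\mu\le\max\{P(\vfi),\ \max\vfi-\beta\}.
\]
The left side is at least $\min\vfi>\max\vfi-\beta$. So the maximum equals $P(\vfi)$, and \eqref{eq:free} follows.

For the second assertion, take $\nu_k\in\cR$ with $p(\nu_k)+t\nu_k(\vfi)\to P(t\vfi)$. Every limit point of $\nu_k(\vfi)$ is a subgradient at $t$ of the convex function $s\mapsto P(s\vfi)$. Hence $\nu_k(\vfi)\to a$ and $p(\nu_k)\to P(t\vfi)-ta$, which gives the first inequality. The second is Lemma~\ref{le:lower}. The last follows from \eqref{eq:free} and Chebyshev's inequality.

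For Lebesgue measure, the lower bounds are again given by Lemma~\ref{le:lower}. The upper bounds follow from \eqref{eq:compare} with $\theta=1$.
\end{proof}

\end{document}
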